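\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfw}{\mathfrak{w}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
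\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[On the symmetry groups of complete Hitchin flows]{On the symmetry groups of complete Hitchin flows and Ricci-flat manifolds of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete Ricci-flat manifolds of cohomogeneity one under an arbitrary connected Lie group. If the group is solvable, the manifold is flat. This removes all restrictions on the solvable group, the dimension and the holonomy from theorems of Conti and of Belgun, Cort\'es, Freibert and Goertsches.

For general groups we prove that the Killing fields of the non-flat de Rham factor form a compact Lie algebra. If this factor has special holonomy, then its connected isometry group is compact. In particular, left-invariant hypo and Hitchin flows can lead to complete metrics with irreducible holonomy only on Lie groups locally isomorphic to $\SU(2)^2$ or $\SU(2)^2\times\mathrm{U}(1)$.
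\end{abstract}

\maketitle

\section{Introduction}

The flows of Hitchin \cite{Hitchin} and of Conti and Salamon \cite{CS} produce metrics with holonomy in $\SU(3)$, $\G_2$ or $\Spin(7)$ from data on a hypersurface. Left-invariant data on a Lie group $G$ give a metric of cohomogeneity one on $G\times I$, where $I$ is an interval, and one would like to know for which groups such a metric can be completed. The metric of Bryant and Salamon \cite{BS} on the spin bundle of $S^3$ is a complete example with $G=\SU(2)^2$. Solvable groups carry many local solutions, see e.g.\ \cite{Freibert}.

Conti \cite{Conti} proved that, for the hypo flow on a nilpotent group, every completion is flat. Belgun, Cort\'es, Freibert and Goertsches \cite[Theorem 5.2]{BCFG} extended this to the hypo flow on split-solvable groups. They also treated the Hitchin flow on split-solvable groups, under further conditions on the ascending central series or on a nilpotent ideal of codimension one. Incompleteness results for particular solvable groups in dimension four can be found in \cite{CortesSaha} and \cite{MR}. B\"ohm and Lafuente \cite{BL} describe Einstein manifolds with unimodular symmetry and compact orbit space. The difficult case of our problem is the one in which the orbit space is a ray.

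In this paper we treat all Lie groups. Theorem \ref{thm:flat} states that \emph{a complete Ricci-flat manifold of cohomogeneity one under a solvable group is flat}, in any dimension. For an arbitrary group, Theorem \ref{thm:main} states that the universal cover of a non-flat example is a product $\RR^k\times M'$, where $M'$ is irreducible and its Killing fields form a compact Lie algebra. It also states that \emph{the connected isometry group of $M'$ is compact whenever $M'$ has special holonomy}. Thus the classification of complete manifolds of cohomogeneity one with holonomy in $\SU(m)$, $\Sp(m)$, $\G_2$ or $\Spin(7)$ reduces to compact groups. Corollary \ref{cor:flow} gives the consequence for left-invariant flows. Nonnegative Ricci curvature would not suffice for these results, by the examples of Wei \cite{Wei}.

The method of \cite{Conti} and \cite{BCFG} is to exclude singular orbits. In Section \ref{sec:sing} we do so for all split-solvable groups, without using completeness or the flow equations. Our main results come instead from the geometry at infinity. In Section \ref{sec:decay} we deduce quadratic curvature decay from the gap theorem of B\"ohm, Lafuente and Simon \cite{BLS}. We then prove a commutator estimate in the spirit of Gromov's work on almost flat manifolds \cite{BK}. This settles the solvable case in Section \ref{sec:flat}. In Section \ref{sec:growth} we show that, up to factors $t^{o(1)}$, the orbit at distance $t$ from the singular orbit has constant size along a fixed abelian subalgebra and size $t$ transversally to it. Collapse along tori was studied for sequences of homogeneous metrics by Pediconi \cite{Pediconi}, and for ancient Ricci flows by Krishnan and Pediconi \cite{KP}. In Section \ref{sec:compact} we prove compactness. There we use the principle, familiar from \cite{CFG}, that collapsed directions are approximate symmetries.

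\section{Flow equations and special holonomy}\label{sec:prelim}

In this section we collect the facts on holonomy and on the Ricci-flat equations which we need later. General references are \cite{Besse} and, for proper actions, \cite[Section 3]{BCFG}. A Lie algebra is called \emph{compact} if it is the Lie algebra of a compact group.

By Berger's theorem, the holonomy algebra of an irreducible non-flat Ricci-flat $n$-manifold is $\mathfrak{so}(n)$ or one of $\su(m)$, $\mathfrak{sp}(m)$, $\mfg_2$, $\mathfrak{spin}(7)$. We call the latter four \emph{special}.

\begin{lemma}\label{lem:hol}
For each special $\mathfrak{l}\subset\Lambda^2\RR^n$ there are an invariant $(n-4)$-form $\Psi$ and $\kappa\neq0$ such that $\star(\beta\wedge\Psi)=\kappa\beta$ for all $\beta\in\mathfrak{l}$. On a simply connected manifold with holonomy algebra $\mathfrak l$, the corresponding parallel form is preserved by every connected group of isometries.
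\end{lemma}

\begin{proof}
Take $\omega^{m-2}$, $\star(\omega_1^2+\omega_2^2+\omega_3^2)$, the $\G_2$-form and the $\Spin(7)$-form, respectively. The identities are standard. For $\mathfrak{sp}(m)$, apply the identity for $\su(2m)$ to each $\omega_i$. A connected group of isometries rotates the triple $(\omega_i)$ in the hyperk\"ahler case, and fixes the forms involved in the other cases.
\end{proof}

We call $(M,G)$ an \emph{irreducible pair} if $M$ is complete, simply connected, irreducible, Ricci-flat and not flat, and $G$ is a closed connected group of isometries acting with cohomogeneity one. Such an $M$ has no non-zero parallel vector field.

\begin{lemma}\label{lem:reduction}
Let $M$ be complete, Ricci-flat and not flat, and let a connected Lie group $G$ act isometrically with an orbit of codimension one. Then the universal cover is a product $\RR^k\times M'$. If $G'$ is the closure of the group which the lifted action induces on $M'$, then $(M',G')$ is an irreducible pair. For every irreducible pair the orbit space is a ray.
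\end{lemma}

\begin{proof}
The lifted action preserves the de Rham decomposition. Homogeneous Ricci-flat manifolds are flat \cite{AK}, so each non-flat factor contributes at least one to the codimension of every orbit. Hence there is exactly one such factor, and $G'$ acts on it with cohomogeneity one. If the orbit space is not a ray, then $M'$ is compact or contains a line. The first case contradicts Bochner's theorem on Killing fields. The second contradicts the splitting theorem \cite{CG}.
\end{proof}

Let $(M^n,G)$ be an irreducible pair. As $M$ is simply connected, the non-principal orbit $G\cdot o$ is singular. Let $t$ be the distance from it, $\gamma$ a normal geodesic starting at $o$, and $H$ the stabilizer of $\gamma(t)$ for $t>0$. We write $O_t$ for $G/H^\circ$ with the metric $g_t$ induced by $k\mapsto k\gamma(t)$. This is a finite cover of the orbit. We regard elements of $\mfg$ as Killing fields and $g_t$ as an inner product on $\mfg/\mfh$.

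Let $L$ be the shape operator and $r$ the Ricci endomorphism of $O_t$. We view both also as bilinear forms, so that $g_t'=2L$. Let $v=\sqrt{\det g_t}$ and $\mu=\tr L=v'/v$. Ricci-flatness gives
\begin{equation}\label{eq:flow}
L'+\mu L=r,\qquad \mu'+|L|^2=0,\qquad v''=v\tr r .
\end{equation}
Since $\mu'\le-\mu^2/(n-1)$ on $(0,\infty)$, we have $0\le\mu\le(n-1)/t$. Integration by parts yields, uniformly in $0<s\le t$,
\begin{equation}\label{eq:energy}
\int_s^t\tau|L|^2\,d\tau=\log\frac{v(t)}{v(s)}+O(1).
\end{equation}
An invariant function $y$ on $M$ has $\Delta y=(vy')'/v$. Hence \emph{smooth invariant subharmonic functions are non-decreasing in $t$}. Recall that $\Delta|W|^2=2|\nabla W|^2$ if $W$ is a Killing field or a harmonic one-form.

For a fixed subspace $\Theta\subset(\mfg/\mfh)^*$, put $z_\Theta=-\frac12\log\det(g_t^{-1}|_\Theta)$, and let $\Pi$ be the orthogonal projection onto $\Theta^\sharp$. Then $z_\Theta'=\tr(L\Pi)$ and $\Pi'=-2(1-\Pi)L\Pi$. Thus $\tr(L\Pi')\le0$, and
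\begin{equation}\label{eq:covectors}
(vz_\Theta')'\le v\tr(r\Pi).
\end{equation}

Finally, suppose that $G$ is unimodular. Then invariant vector fields on $O_t$ are divergence-free. Equivalently, invariant $(n-2)$-forms on $O_t$ are closed. So one may integrate by parts pointwise with invariant tensors. In particular, an invariant vector field $U$ on $O_t$ satisfies Yano's identity
\begin{equation}\label{eq:yano}
|\nabla U|^2=r(U,U)+\tfrac12|\mathcal L_Ug_t|^2 .
\end{equation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $t\geq1$.

\section{Non-existence of singular orbits}\label{sec:sing}

In this section we generalize \cite[Theorems 4.3--4.5]{BCFG}. The result is not used later.

\begin{thm}\label{thm:sing}
Let a split-solvable Lie group $G$ act properly and with cohomogeneity one, preserving an $\SU(m)$-, $\G_2$- or $\Spin(7)$-structure. The structure need not be parallel, and the metric need not be complete. Then there is no singular orbit.
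\end{thm}

\begin{proof}
By \cite[Lemmas 3.1 and 3.2]{BCFG}, a singular orbit $G\cdot p$ has codimension two and $\mfg_p$ is central in $\mfg$. Choose $X\in\mfg_p$ which rotates the normal plane. It acts trivially on $T_p(G\cdot p)=\mfg/\mfg_p$. So its isotropy action is a non-zero decomposable two-form $\beta$ in the Lie algebra of the structure group. But Lemma \ref{lem:hol} gives $\beta\wedge\beta\wedge\Psi\neq0$, a contradiction.
\end{proof}

\section{Curvature decay and commutators}\label{sec:decay}

In this section we control the action of $G$ on distant orbits. From now on, except in the theorems and corollaries, $(M,G)$ is an irreducible pair. We use the gap theorem \cite[Theorem 4]{BLS}: every homogeneous Riemannian $d$-manifold satisfies $|\Rm|\le C(d)|\mathrm{Ric}|$.

\begin{prop}\label{prop:decay}
For all $j\ge0$ we have $|\nabla^j\Rm|\lesssim t^{-2-j}$ and $|\nabla^jL|\lesssim t^{-1-j}$. The same curvature bounds hold for $O_t$.
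\end{prop}

\begin{proof}
Suppose that $t^2|\Rm|$ is unbounded. By point selection there are $t_i\to\infty$ such that $\rho_i=|\Rm|(t_i)^{-1/2}=o(t_i)$ and $|\Rm|\le4\rho_i^{-2}$ for $|t-t_i|\le\rho_i$. Rescale so that $\rho_i=1$, and pull back the metric to a ball of fixed radius by the exponential map at $\gamma(t_i)$. These Einstein metrics subconverge smoothly.

In the new scale $\mu\to0$, so the harmonic functions $u_i=\int_{t_i}^t v(t_i)/v$ satisfy $|\nabla u_i|\to1$. They subconverge smoothly to a harmonic function with gradient of length one. By Bochner's formula this gradient is parallel. As $\nabla t=\nabla u_i/|\nabla u_i|$, the tensor $L$ tends to zero with all derivatives. Then $r\to0$ by \eqref{eq:flow}. On the other hand, by the Gauss, Codazzi and Riccati equations, the norm of the curvature of $O_{t_i}$ tends to one. This contradicts the gap theorem.

So $|\Rm|\lesssim t^{-2}$. The higher bounds follow from interior estimates for Einstein metrics and for the harmonic function $\int dt/v$, again on pulled back balls. The statement on $O_t$ follows from the Gauss equation.
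\end{proof}

Let $\mathcal F_t$ be the orthonormal frame bundle of $(O_t,t^{-2}g_t)$ with its standard metric. Fix a frame $f$ at the base point $p$. For $k\in G$ let $\ell_t(k)$ be the $t^{-2}g_t$-distance from $p$ to $kp$, and $\delta_t(k)$ the distance from $f$ to $kf$. For $Y\in\mfg$ let $\|Y\|_t$ be the length at $f$ of the lift of $Y$ to $\mathcal F_t$. This norm is uniformly equivalent to $t^{-1}|Y|+|\nabla Y|$, evaluated in $M$ at $\gamma(t)$.

\begin{lemma}\label{lem:packing}
The following hold with constants independent of $t\ge1$.
\begin{enumerate}
\item[(a)] For every $B$ there is $D$ such that $\ell_t\le D$ along every path $k(u)$ in $G$ with $k(0)=e$ and $d(o,k(u)o)\le Bt$.
\item[(b)] For all $D,\eps>0$ there is $N$ such that, among any $N+1$ elements of $G$ with $\ell_t\le D$, there are two with $\delta_t(k^{-1}k')\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $k(u)\gamma(t)$ lie within distance $(B+1)t$ of $o$. By the Bishop--Gromov inequality, they are covered by a bounded number of balls of radius $t/10$ in $M$. Since $|L|\lesssim1/t$, two points of the orbit in the same ball have intrinsic distance $\lesssim t$. So the path $k(u)p$ in the finite cover $O_t$ is covered by boundedly many sets of diameter $\lesssim t$. As it is connected, (a) follows. Part (b) follows from the Bishop--Gromov inequality on $O_t$ and the compactness of the orthogonal group.
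\end{proof}

\begin{lemma}\label{lem:comm}
For every $D$ there are $C,\eps>0$ such that the following hold whenever $t\geq 1$ and $\ell_t(k)\le D$.
\begin{enumerate}
\item[(a)] $\|\Ad_kY\|_t\le C\|Y\|_t$ for all $Y\in\mfg$.
\item[(b)] If $\delta_t(h)\le\eps$, then there are paths $k(u)$ in $G$ from $e$ to $k$ and $\phi(u)$ in $\mfg$ with $\phi(0)=0$ such that
\[
h^{-1}k(u)^{-1}hk(u)=\exp\phi(u),\qquad\|\phi(u)\|_t\le1 .
\]
Moreover, $\exp$ is a local diffeomorphism at each $\phi(u)$.
\end{enumerate}
\end{lemma}

By continuity, the identity in (b) also holds in the universal cover $\tilde G$, where commutators of elements of $G$ are well defined.

\begin{proof}
The standard horizontal and vertical fields form a $G$-invariant orthonormal frame $(E_a)$ on $\mathcal F_t$. We use it to identify all tangent spaces. Its structure functions are bounded by Proposition \ref{prop:decay}. Lifts of Killing fields commute with the $E_a$. So along unit speed curves their components satisfy a linear differential equation with bounded coefficients. This gives (a), and also $\|[Y,Y']\|_t\lesssim\|Y\|_t\|Y'\|_t$. Hence $\exp$ is a local diffeomorphism on a ball $\|\phi\|_t\le\rho$ of fixed radius $\rho\le1$.

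Let $\Phi(f',w)$ be the time-one flow of $\sum w^aE_a$ starting at $f'$. By the linearized flow equation, both partial differentials of $\Phi$ are $\id+O(|w|)$ for small $|w|$. So short curves lift through $\Phi(f,\cdot)$. In particular $hf=\Phi(f,w_0)$ with $|w_0|\le2\eps$.

Choose $k(u)$ so that $k(u)p$ has length at most $D$, and let $\sigma(u)$ be the horizontal lift of $k(u)p$ starting at $f$. The curves $\sigma$ and $h\sigma$ have the same velocity with respect to $(E_a)$. Differentiating $\Phi(\sigma(u),w(u))=h\sigma(u)$ therefore gives a differential equation for $w$ with $|w'|\lesssim|\sigma'||w|$. By Gronwall's lemma, for small $\eps$ the solution with $w(0)=w_0$ exists and satisfies $|w|\le C_D\eps$. The frames $\sigma(u)$ and $k(u)f$ differ by an orthogonal matrix. Rotating $w(u)$ accordingly and applying $k(u)^{-1}$, we obtain a continuous path $\tilde w$ with
\[
\tilde w(0)=w_0,\qquad|\tilde w|\le C_D\eps,\qquad\Phi(f,\tilde w(u))=k(u)^{-1}hk(u)f .
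\]

The logarithm $\phi(u)$ can be continued as long as $\|\phi(u)\|_t\le\rho$. The curve $s\mapsto h\exp(s\phi(u))f$, $s\in[0,1]$, has constant velocity of norm $\|\phi(u)\|_t$. If $\rho$ is small, its lift through $\Phi(f,\cdot)$ starting at $w_0$ ends at distance at least $\|\phi(u)\|_t/2$ from $w_0$. This endpoint depends continuously on $u$, so it equals $\tilde w(u)$ by uniqueness of lifts. Thus $\|\phi(u)\|_t\le4C_D\eps$. For small $\eps$ this is less than $\rho$, so $\phi$ exists for all $u$.
\end{proof}

\section{Flatness}\label{sec:flat}

In this section we determine the radical of $\mfg$ up to one abelian ideal, and we settle the solvable case. Let $\mfs$ be a Levi subalgebra, $\mfr$ the radical and $\mfn$ the nilradical of $\mfg$.

\begin{prop}\label{prop:structure}
The group $G$ is unimodular, and $\mfs$ is compact. There is an abelian ideal $\mfa$ with the following properties.
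\begin{enumerate}
\item[(a)] The Lie algebra $\bar\mfg=\mfg/\mfa$ is compact.
\item[(b)] The group $G$ acts on $\mfa$ without non-zero fixed vectors, and no non-zero element of $\mfa$ has a zero on $M$.
\item[(c)] There is an invariant inner product on $\mfa$ with orthonormal basis $(X_i)$ such that the Gram matrix $b=(\langle X_i,X_j\rangle)$ and the $\mfa$-valued one-form $W=\sum X_i^\flat\otimes X_i$ satisfy $b\to\id$ and $t|\nabla W|\to0$ as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Jacobi equation along $\gamma$ and Proposition \ref{prop:decay}, the norms $\|\cdot\|_t$ and $\|\cdot\|_1$ differ at most by a power of $t$. Lemmas \ref{lem:packing} (a) and \ref{lem:comm} (a) then show that $\Ad\exp(sY)$ grows at most polynomially in $|s|$. So every $\ad_Y$ has purely imaginary eigenvalues. It follows that $G$ is unimodular and $\mfs$ is compact. It also follows that $G$ acts on each minimal ideal through a relatively compact group.

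Put $\nu(Y)=\limsup_{t\to\infty}t\|Y\|_t\in[0,\infty]$. By the same two lemmas, $\nu(\Ad_kY)\le C\nu(Y)$ for all $k\in G$. So $\{\nu=0\}$ is an ideal. If it were non-zero, it would contain a minimal ideal, with a basis $(Y_i)$ orthonormal for an invariant inner product. The function $\sum|Y_i|^2$ would be invariant and subharmonic, and it would tend to zero. This is impossible. Hence
\begin{equation}\label{eq:nu}
\nu(Y)=0\quad\Longrightarrow\quad Y=0 .
\end{equation}

Let $Y\in\mfr$ and $D>0$. Apply Lemma \ref{lem:packing} to the elements $\exp(jtY/N)$, $0\le j\le N$. We find $s\in[t/N,t]$ such that $h=\exp(sY)$ satisfies the hypothesis of Lemma \ref{lem:comm} (b). Here $N$ depends only on $Y$ and $D$. All commutators with $h$ lie in the simply connected nilradical of $\tilde G$, where $\exp$ is a diffeomorphism. By continuity, $\phi(u)$ is their logarithm in $\mfn$. Therefore
\begin{equation}\label{eq:log}
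\big\|\log\big(\exp(-sY)\,k^{-1}\exp(sY)\,k\big)\big\|_t\le1\qquad\text{if }\ell_t(k)\le D .
\end{equation}

We claim that every nilpotent subalgebra $\mfc\subset\mfr$ is abelian. Otherwise there are $X,Y\in\mfc$ such that $[Y,X]$ is non-zero and central in $\mfc$. For $k=\exp(tX)$ the logarithm in \eqref{eq:log} is $st[Y,X]$. So $\|[Y,X]\|_t\lesssim t^{-2}$, contradicting \eqref{eq:nu}.

In particular $\mfn$ is abelian. For $Y\in\mfn$ the logarithm in \eqref{eq:log} is $s(\Ad_k^{-1}Y-Y)$. We can use the same $D$ for all $k\in G$, provided $t$ is large in terms of $k$. Hence $\nu(\Ad_kY-Y)$ is bounded independently of $k$. So $\nu$ is a norm on $\mfa:=[\mfg,\mfn]$, and $G$ acts on $\mfn$ through a relatively compact group. Consequently $\mfn=\mfn^G\oplus\mfa$ and $\mfa^G=0$. An element of $\mfa$ with a zero lies in a compact isotropy algebra. Its adjoint action is then both semisimple and nilpotent, so the element lies in $\mfa^G$. This proves (b).

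Let $\mfc$ be a Cartan subalgebra of the centralizer of $\mfs$ in $\mfr$. Then $\mfr=\mfc+\mfn$, and $\mfc$ is abelian by the claim. So the radical of $\mfg/\mfa$ is central, which proves (a).

For (c), start with any invariant inner product on $\mfa$. The function $y=|W|^2$ is invariant and bounded, and $(vy')'=2v|\nabla W|^2$. Since $\mu\lesssim1/t$, we get
\[
t\int_t^{2t}|\nabla W|^2\,d\tau\lesssim y(3t)-y(2t)\longrightarrow0 .
\]
Killing fields satisfy $|\nabla^2X|\lesssim|\Rm||X|$, so $|\nabla^2W|\lesssim t^{-2}$. Hence $t|\nabla W|\to0$.

Let $b_t$ be the Gram form on $\mfa$ at $\gamma(t)$. For fixed $k$, the points $\gamma(t)$ and $k\gamma(t)$ have distance $\lesssim t$ in the orbit. So every limit point of $b_t$ is $G$-invariant. The average of $b_t$ over the closure of $\Ad(G)|_\mfa$ is bounded, and it is non-decreasing by subharmonicity. Thus $b_t$ converges to an invariant inner product, which is the one we choose.
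\end{proof}

Let $\bar\mfh$ be the image of $\mfh$ in $\bar\mfg$, and identify $\mfs$ with $[\bar\mfg,\bar\mfg]$. The $\mfa$-orbits in $O_t$ are flat. They are minimal, because $\det b$ is constant on $O_t$. Locally they are the fibres of a Riemannian submersion onto a locally homogeneous space $\bar O_t$ modelled on $(\bar\mfg,\bar\mfh)$. By (c), its O'Neill tensors are $\lesssim1/t$. Let $\bar r$ be the Ricci tensor of $\bar O_t$. O'Neill's formulas \cite[9.36, 9.37]{Besse} give
\begin{equation}\label{eq:oneill}
r\le\bar r\lesssim t^{-2}\quad\text{on horizontal unit vectors},\qquad\tr r\le\tr\bar r .
\end{equation}

\begin{prop}\label{prop:levi}
The subalgebra $\mfs$ is not contained in $\bar\mfh$.
\end{prop}

\begin{proof}
Otherwise $\bar O_t$ is flat. Then $v$ is concave by \eqref{eq:flow} and \eqref{eq:oneill}, so $\int^\infty dt/v=\infty$. The function $y=|W|^2$ is bounded, and $vy'$ is non-negative and non-decreasing. Hence $y'=0$ and $\nabla W=0$, so $\mfa=0$.

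Now $\mfg/\mfh$ is spanned by central elements and $r=0$. By \eqref{eq:flow}, $v$ is a multiple of $t$ and $L=P/t$ with $P$ constant. So locally the metric is $dt^2+\sum t^{2p_i}dx_i^2$, where $\sum p_i=\sum p_i^2=1$. Killing fields stay bounded as $t\to0$, so all $p_i\ge0$. Thus one $p_i$ equals $1$ and the others vanish. Then $M$ is flat, a contradiction.
\end{proof}

\begin{thm}\label{thm:flat}
Let $M$ be a complete Ricci-flat manifold on which a connected solvable Lie group acts isometrically with an orbit of codimension one. Then $M$ is flat.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem:reduction} gives an irreducible pair with $\mfs=0$. This contradicts Proposition \ref{prop:levi}.
\end{proof}

\section{Growth of the orbits}\label{sec:growth}

In this section we determine the growth of the metrics on $\bar O_t$. Fix an invariant inner product $Q$ on $\bar\mfg$ and put $\mfm=\bar\mfh^\perp$. For $R\in\bar\mfg$ let $|R|_t$ be the length of $R$ at the base point of $\bar O_t$.

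Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of the metric on $\mfm$ with respect to $Q$. Choose a $Q$-orthonormal eigenbasis $(e_i)$ which also diagonalizes the Casimir operator of $\bar\mfh$. Denote the Casimir eigenvalues by $c_i=\sum_a|[Z_a,e_i]|_Q^2$, where $(Z_a)$ is an orthonormal basis of $\bar\mfh$. They lie in a fixed finite set. With $[ijk]=Q([e_i,e_j],e_k)^2$, formula \cite[7.38]{Besse} for the Ricci curvature in the direction $e_k$ reads
\begin{equation}\label{eq:ricci}
\bar r_k=\frac{c_k}{\lambda_k}+\frac14\sum_{i,j}[ijk]\,\frac{\lambda_k^2-(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j\lambda_k}.
\end{equation}

\begin{lemma}\label{lem:triples}
There is $\delta\in(0,1]$ such that for all $l$:
\begin{enumerate}
\item[(a)] $|[e_i,e_j]|_Q^2+c_i\lesssim\lambda_l/t^2$ for $i,j\le l$;
\item[(b)] $\bar r_1+\dots+\bar r_l\le Ct^{-2}(\lambda_l/t^2)^\delta$.
\end{enumerate}
\end{lemma}

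\begin{proof}
For $i<j<k$ write $x=\lambda_i$, $y=\lambda_j$, $z=\lambda_k$, $u=z-y$ and $a=y+z-x\ge z$. This triple contributes to $\bar r_i$, $\bar r_j$, $\bar r_k$ the amounts $[ijk]/(2xyz)$ times
\begin{equation}\label{eq:three}
x^2-u^2,\qquad(x-u)a,\qquad(x+u)a .
\end{equation}
Define weights by $w_1=1$ and $w_{i+1}=w_i\min(2,\lambda_{i+1}/\lambda_i)$. They lie in $[1,2^d]$, and $w_k/w_j\ge\min(2,z/y)\ge1+u/z$. So the weighted sum of \eqref{eq:three} is
\[
w_i(x^2-u^2)+ax(w_j+w_k)+au(w_k-w_j)\ge2xz .
\]
Together with \eqref{eq:oneill} this gives
\[
\sum_k\frac{c_k}{\lambda_k}+\sum_{i<j<k}\frac{[ijk]}{\lambda_j}\le\sum_kw_k\bar r_k\lesssim t^{-2}.
\]
If two indices of a triple are at most $l$, then so is the middle one. The $\bar\mfh$-component of $[e_i,e_j]$ has squared norm at most $c_i$. This proves (a).

The cubic polynomial $P=Q([U_1,U_2],U_3)$ on $\bar\mfg^3$ vanishes at its critical points. By the \L ojasiewicz gradient inequality \cite{Loj}, there is $\delta\in(0,1]$ such that $|P|\lesssim|\nabla P|^{1+\delta}$ on bounded sets. The gradient of $P$ consists of the three brackets. So (a) gives $[ijk]\lesssim(z/t^2)^{1+\delta}$.

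The three partial sums of \eqref{eq:three} are
\[
x^2-u^2,\qquad2z(x-u),\qquad2(xy+yz+zx)-x^2-y^2-z^2 .
\]
All of them are negative if $z>4y$. If $z\le4y$, then $[ijk]\lesssim(y/t^2)^{1+\delta}$, and after division by $xyz$ the partial sums are at most $x/y^2$, $2/y$ and $5/y$. Hence the triple contributes at most $Ct^{-2}(x/t^2)^\delta$ to the sum in (b) if $i\le l<j$. It contributes at most $Ct^{-2}(y/t^2)^\delta$ if $j\le l$. Finally, $c_k\ne0$ implies $\lambda_k\gtrsim t^2$, so the terms $c_k/\lambda_k$ obey the same bound.
\end{proof}

\begin{lemma}\label{lem:volume}
We have $|R|_t\lesssim t|R|_Q$ for $R\in\mfs$, and $v(t)/v(s)\gtrsim(t/s)^2$ for $1\le s\le t$.
\end{lemma}

\begin{proof}
Let $\mfs_1$ be a simple ideal of $\mfs$, and $S_1\subset G$ the corresponding compact subgroup. On $S_1$ we have $\ell_t\le D$ for some fixed $D$. By Lemma \ref{lem:comm} (a), the quotient norm of $\|\cdot\|_t$ on $\mfs_1\subset\bar\mfg$ is uniformly equivalent to a multiple $m(t)|\cdot|_Q$.

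Fix $N+1$ elements of $S_1$ which are distinct modulo the centre, with $N$ as in Lemma \ref{lem:packing} (b). For each $t$, one of their finitely many quotients $h$ satisfies the hypothesis of Lemma \ref{lem:comm} (b). For each possible $h$ fix $k\in S_1$ not commuting with it. Project the identity of Lemma \ref{lem:comm} (b) to the simply connected group of $\bar\mfg$. There all commutators with $h$ lie in the factor belonging to $\mfs_1$. By continuity, the image of $\phi(u)$ stays in $\mfs_1$. At the end of the path its exponential lies in a fixed finite set of non-trivial elements, so its $Q$-norm is bounded below. Hence $m(t)\lesssim1$, which gives the first assertion.

Next we claim that, for each $t\ge1$, the space $\mfs$ contains a plane on which $|R|_t\gtrsim t|R|_Q$. Otherwise there are $t_i$, $\eps_i\to0$ and hyperplanes of $\mfs$ on which $|R|_{t_i}\le\eps_it_i|R|_Q$. Let $\mathfrak e_i$ be the span of the eigenvectors with eigenvalue at most $\eps_it_i^2$. The hyperplanes lie within angle $O(\sqrt{\eps_i})$ of $\bar\mfh\oplus\mathfrak e_i$. By Lemma \ref{lem:triples} (a), a limit $\mathfrak e$ of the $\mathfrak e_i$ is abelian and commutes with $\bar\mfh$. So $\bar\mfh\oplus\mathfrak e$ is a subalgebra containing a hyperplane of $\mfs$. A compact semisimple Lie algebra has no subalgebra of codimension one. Hence $\mfs\subset\bar\mfh\oplus\mathfrak e$, and so $\mfs=[\mfs,\mfs]\subset\bar\mfh$. This contradicts Proposition \ref{prop:levi}.

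Between the times $s$ and $t$, the area element of this plane grows by a factor $\gtrsim(t/s)^2$. Its logarithmic derivative is at most $\sqrt2|L|$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
\sqrt2\,\log\frac ts-C\le\int_s^t|L|\le\Big(\log\frac ts\Big)^{1/2}\Big(\log\frac{v(t)}{v(s)}+C\Big)^{1/2}.
\]
This gives the second assertion.
\end{proof}

\begin{prop}\label{prop:growth}
There is an abelian subalgebra $\mff\subset\mfm$ commuting with $\bar\mfh$, say of dimension $q$, such that the following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] $\lambda_i=t^{o(1)}$ for $i\le q$, and $\lambda_i=t^{2+o(1)}$ for $i>q$.
\item[(b)] On $\mff$ we have $|\cdot|_t=t^{o(1)}|\cdot|_Q$. The quotient norms on $\mfm/\mff$ satisfy $|\cdot|_t=t^{1+o(1)}|\cdot|_Q$.
\item[(c)] $|R|_t\lesssim t|R|_Q$ for all $R\in\bar\mfg$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $y_l=\frac12\log(\lambda_1\cdots\lambda_l)$ is the minimum of $z_\Theta$ over all $l$-dimensional subspaces $\Theta\subset\mfm^*$, with determinants taken relative to $Q$. So it is locally semiconcave, and $|y_l'|\lesssim1/t$. By \eqref{eq:covectors}, \eqref{eq:oneill} and Lemma \ref{lem:triples} (b), it satisfies
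\[
(vy_l')'\le Cvt^{-2}(\lambda_l/t^2)^\delta
\]
in the sense of distributions. Suppose that $\lambda_l/\tau^2\le\eta$ for $\tau\in[s,t]$. Integrating and using Lemma \ref{lem:volume}, we get $\tau y_l'(\tau)\le Cs/\tau+C\eta^\delta$ almost everywhere on $[s,t]$. Hence
\begin{equation}\label{eq:nogrowth}
y_l(t)-y_l(s)\le C+C\eta^\delta\log(t/s).
\end{equation}

The functions $\sigma\mapsto\log\lambda_i(T^\sigma)/(2\log T)$ on $[0,\infty)$ are uniformly Lipschitz. Let $x_1\le\dots\le x_d$ be their limits along some sequence $T\to\infty$. Then $x_i(0)=0$. By \eqref{eq:nogrowth}, the sum $x_1+\dots+x_l$ is non-increasing on every interval on which $x_l(\sigma)<\sigma$. Moreover, $\sum((\log\lambda_i)'/2)^2\le|L|^2$ almost everywhere, and $\log v=y_d+O(1)$ by Proposition \ref{prop:structure} (c). So \eqref{eq:energy} and lower semicontinuity give
\[
\int_0^{\sigma_0}\sum_i\big((x_i')^2-x_i'\big)\,d\sigma\le0\qquad\text{for all }\sigma_0>0.
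\]
At each $\sigma$, the indices with $x_i<\sigma$ form an initial segment. Almost everywhere, the sum of their derivatives $x_i'$ is non-positive. For the other indices write $(x_i')^2-x_i'=(x_i'-1)^2+(x_i'-1)$. The integral of $x_i'-1$ over $\{x_i\ge\sigma\}\cap[0,\sigma_0]$ equals $\max(x_i(\sigma_0)-\sigma_0,0)\ge0$. It follows that, almost everywhere, $x_i'=0$ on $\{x_i<\sigma\}$ and $x_i'=1$ on the complement. Therefore
\[
x_i(\sigma)=\min(\sigma,\sigma_i)\qquad\text{for some }\sigma_i\in[0,\infty].
\]

Put $p(t)=\log\lambda_i(t)/(2\log t)$. We have shown that all limit points of $p$ lie in $[0,1]$. Suppose that $\liminf p<1-\eta$ with $\eta>0$, and let $0<\eps<1-\eta$. By the description of the limits, for all large $T$ with $p(T)\le1-\eta$ we have $|\sigma p(T^\sigma)-p(T)|\le\eps$ for $1\le\sigma\le2$. In particular $p(T^2)\le(p(T)+\eps)/2\le1-\eta$. Iterating, we obtain $\limsup p\le2\eps$. So $p$ tends either to $0$ or to $1$. This proves (a) for some $q$.

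From now on, $\eps$ denotes an arbitrarily small positive number which may change from line to line. Let $\mff_t$ be the span of $e_1,\dots,e_q$. For $s\in[t,2t]$, a $Q$-unit vector in $\mff_t$ has $|\cdot|_s\lesssim t^\eps$. So its $Q$-distance from $\mff_s$ is $\lesssim t^{-1+\eps}$. Summing over dyadic scales, we see that $\mff_t$ converges to a subspace $\mff$, with distance $\lesssim t^{-1+\eps}$. Together with (a) this gives (b). By Lemma \ref{lem:triples} (a), $\mff$ is abelian and commutes with $\bar\mfh$.

For (c) it suffices, by Lemma \ref{lem:volume} and (b), to show that $\bar\mfg=\mfs+\bar\mfh+\mff$. Suppose that $\theta\ne0$ annihilates this sum. Then $\theta$ defines a closed invariant one-form on $O_t$. It is coclosed by unimodularity, so $r(\theta^\sharp,\theta^\sharp)\le0$ by Bochner's formula. By \eqref{eq:covectors}, $(\log|\theta|_t)'\ge-C/v$, which is integrable at infinity. So $|\theta|_t$ is bounded below. But $\theta(\mff)=0$ and (b) give $|\theta|_t\lesssim t^{-1+\eps}$, a contradiction.
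\end{proof}

\section{Compactness of the symmetry group}\label{sec:compact}

In this section we show first that $\mfa$ vanishes, and then that special holonomy forces $G$ to be compact. The homotopy operator in the following proof is the one from Whitehead's lemma.

\begin{prop}\label{prop:a}
We have $\mfa=0$. In particular, $\mfg$ is a compact Lie algebra.
\end{prop}

\begin{proof}
Let $\theta$ be the $\mfa$-valued one-form on $M$ given by orthogonal projection onto the $\mfa$-orbits, so that $W=b\theta$. It is equivariant, and $F=d\theta$ satisfies $X\hook F=0$ for $X\in\mfa$. By Proposition \ref{prop:structure} (c), we have $|W-\theta|\to0$ and $t|F|\to0$.

Let $\pi$ be the representation of $\bar\mfg$ on $\mfa$, and $(R_a)$ a $Q$-orthonormal basis of $\bar\mfg$. The Casimir operator $\mathcal C=\sum\pi(R_a)^2$ is invertible, since $\pi$ is orthogonal and has no fixed vectors. The form
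\[
\psi=\mathcal C^{-1}\sum_a\pi(R_a)\,(R_a\hook F)
\]
is well defined and equivariant. Equivariance of $F$ means $\mathcal L_RF=\pi(R)F$, so $d\psi=F$ by Cartan's formula. Proposition \ref{prop:growth} (c) gives $|\psi|\lesssim t|F|\to0$. Thus $\beta=\theta-\psi$ is closed and equivariant, and $|W-\beta|\to0$.

Fix $T$, and consider the Hilbert space of equivariant $\mfa$-valued one-forms on $\{t<T\}$ with squared norm $\int_0^T|\cdot|^2v\,dt$. Take the closure of the space of all $du$, where $u\colon M\to\mfa$ is smooth, equivariant and supported in $\{t<T\}$. Let $W_T$ be the component of $W-\beta$ orthogonal to this subspace. Then $dW_T=dW$ weakly. Averaging test functions over the unimodular group $G$ shows that $W_T$ is weakly coclosed. Killing fields on a Ricci-flat manifold satisfy $d^*dW=0$. So $W_T$ is smooth and harmonic, and $|W_T|^2$ is non-decreasing in $t$. Hence
\[
|W_T|^2(t)\int_t^Tv\le\int_0^T|W-\beta|^2v=o\Big(\int_0^Tv\Big)\qquad(T\to\infty).
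\]
So $W_T\to0$ locally uniformly, and therefore $dW=0$. A Killing field with closed dual one-form is parallel. Thus $\mfa=0$.
\end{proof}

From now on $\bar\mfg=\mfg$ and $\bar O_t=O_t$. The centralizer $\mfw$ of $\mfh$ in $\mfm$ is a subalgebra containing $\mff$. We regard its elements as invariant vector fields on $O_t$. Up to sign, the Lie derivative on invariant symmetric two-tensors is then the natural representation $\varrho$ of $\mfw$ on $S^2\mfm^*$, which is skew with respect to $Q$.

We call a quantity \emph{negligible} if it is $O(t^{-j})$ for every $j$. It does not matter here whether we use $Q$ or $g_t$ to measure tensors. As before, $\eps>0$ is arbitrarily small.

\begin{lemma}\label{lem:symmetry}
For $Y\in\mff$, the tensors $\varrho(Y)g_t$ and $\varrho(Y)g_t'$ are negligible.
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct $U_T\in\mfw$ with
\begin{equation}\label{eq:smooth}
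|U_T-Y|_Q\lesssim T^{-1+\eps},\qquad|\nabla^jU_T|\lesssim T^{\eps-j}\ \text{ on }O_T\text{ for all }j\geq 0.
\end{equation}
For $Y_0\in\mff$ consider the invariant one-form $\theta=Q(Y_0,\cdot)$ on $O_T$. Since $Q(\theta^\sharp,Y_0)=|\theta|_T^2\gtrsim T^{-\eps}|Y_0|_Q^2$, we can choose $Y_0$ with $|Y_0|_Q\lesssim T^\eps$ such that $Y$ is the $Q$-orthogonal projection of $\theta^\sharp$ onto $\mff$. By Proposition \ref{prop:growth}, $|\theta|_T\lesssim T^\eps$ and $|\theta^\sharp-Y|_Q\lesssim T^{-1+\eps}$.

As $\mff$ is abelian, $d\theta=-Q(Y_0,[\cdot,\cdot])$ descends to $\mfm/\mff$. So $|d\theta|_T\lesssim T^{-2+\eps}$. Also $d^*\theta=0$. The Hodge Laplacian is self-adjoint on the finite-dimensional space of invariant one-forms. Let $\tilde\theta$ be the projection of $\theta$ onto the eigenspaces with eigenvalue at most $T^{-2}$. Then $|\theta-\tilde\theta|_T\le T|d\theta|_T\lesssim T^{-1+\eps}$. Elliptic estimates and Proposition \ref{prop:decay} give $|\nabla^j\tilde\theta|\lesssim T^{-j}|\tilde\theta|$. So $U_T=\tilde\theta^\sharp$ satisfies \eqref{eq:smooth}.

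\emph{Step 2.} By the inverse function theorem we can write
\[
U_T=\exp(\ad_Z)(Y+Y'),
\]
where $Z,Y'\in\mfw$ have $Q$-norm $\lesssim T^{-1+\eps}$ and $[Y,Y']=0$. Put $S_T=\exp(\ad_Z)Y$. Then $S_T$ commutes with $U_T$, and $|S_T-Y|_Q\lesssim T^{-1+\eps}$. In particular $|S_T|_T\lesssim T^\eps$. The eigenvalues of $\varrho(S_T)$ do not depend on $T$. So for large $T$ the operator $\varrho(U_T)$ preserves $(\ker\varrho(S_T))^\perp$ and has a uniformly bounded inverse there. Hence, for every $j$ and all $B\in S^2\mfm^*$,
\[
|\varrho(S_T)B|_Q\le C_j|\varrho(U_T)^jB|_Q .
\]
Take $B=g_t$ or $B=tg_t'$ with $t\in[T,2T]$. By Proposition \ref{prop:decay}, the $j$-th covariant derivative of $B$ with respect to $g_T$ is $\lesssim T^{-j}$. So \eqref{eq:smooth} gives $|\mathcal L_{U_T}^jB|_T\lesssim T^{-j(1-\eps)}$. As $j$ is arbitrary, $\varrho(S_T)g_t$ and $\varrho(S_T)g_t'$ are negligible, uniformly for $t\in[T,2T]$.

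\emph{Step 3.} It remains to show that $S_T-Y$ is negligible. Consider fields $U,U'\in\mfw$ of polynomially bounded size which annihilate $g_{2T}$ up to negligible terms. Their bracket has the same properties. By \eqref{eq:yano} and Proposition \ref{prop:decay},
\[
|[U,U']|_{2T}\lesssim T^{-1}|U|_{2T}|U'|_{2T}+\text{negligible}.
\]
Apply this repeatedly to $S_T$ and $V=S_{2T}-S_T$. We get $|\ad_{S_T}^jV|_Q\lesssim T^{C-j(1-\eps)}$ for all $j$. So the component of $V$ orthogonal to $\ker\ad_{S_T}$ is negligible. But $S_T$ and $S_{2T}$ are nearby points of a fixed adjoint orbit in $\mfw$, whose tangent space at $S_T$ is $(\ker\ad_{S_T})^\perp$. Hence $V$ itself is negligible. Since $S_T\to Y$, summation over dyadic scales finishes the proof.
\end{proof}

\begin{prop}\label{prop:compact}
If $M$ has special holonomy, then $G$ is compact.
\end{prop}

\begin{proof}
Suppose not. As $\mfg$ is compact, there is a non-trivial homomorphism $\chi\colon G\to\RR$. It vanishes on all isotropy groups. So $k\gamma(t)\mapsto\chi(k)$ is a smooth function on $M$. Its differential $\alpha$ is invariant and vanishes on $\partial_t$, and it restricts to a fixed covector on $\mfg/\mfh$. By unimodularity $\alpha$ is harmonic. It is not parallel, so
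\begin{equation}\label{eq:charge}
-vL(\alpha^\sharp,\alpha^\sharp)=\tfrac12v(|\alpha|^2)'=\int_0^tv|\nabla\alpha|^2\ge c>0
\end{equation}
for large $t$. Proposition \ref{prop:growth} gives $|\alpha|\lesssim t^\eps$.

We claim that $L(Y,\alpha^\sharp)$ is negligible for each $Y\in\mff$. Regard $Y$ as a $t$-independent invariant vector field on $(0,\infty)\times G/H^\circ$, with the metric $g=dt^2+g_t$. By Lemma \ref{lem:symmetry}, $\mathcal L_Yg$ and $\nabla\mathcal L_Yg$ are negligible. By \eqref{eq:yano} and $\nabla_{\partial_t}Y=LY$, we have $|\nabla Y|\lesssim t^{-1+\eps}$.

For any vector field $Y$, the derivative $\nabla_{\partial_t}\nabla Y$ equals $\Rm(\partial_t,Y)$ plus a linear expression in $\nabla\mathcal L_Yg$. The curvature takes values in the parallel bundle of holonomy algebras. So the component of $\nabla Y$ orthogonal to this bundle has negligible derivative along $\gamma$. It tends to zero, and is therefore itself negligible. By Lemma \ref{lem:hol}, $\kappa\star dY^\flat=\pm dY^\flat\wedge\Psi$ up to negligible terms. Up to such terms and a non-zero constant factor, we conclude that
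\[
2L(Y,\alpha^\sharp)\,\mathrm{vol}=\langle dY^\flat,dt\wedge\alpha\rangle\,\mathrm{vol}
\]
equals $dt\wedge d(\alpha\wedge Y^\flat\wedge\Psi)$. This form vanishes, because $\alpha\wedge Y^\flat\wedge\Psi$ restricts to an invariant $(n-2)$-form on $O_t$. The claim follows.

Decompose $\alpha^\sharp=\zeta+\xi$, where $\zeta\in\mff$ and $\xi$ is $g_t$-orthogonal to $\mff$. Then $|\zeta|_Q\lesssim t^\eps$, so $L(\alpha^\sharp,\zeta)$ is negligible. Since $v\lesssim t^{n-1}$, inequality \eqref{eq:charge} gives $L(\alpha^\sharp,\xi)<0$ for large $t$. In particular $\xi\neq0$. Now $|\zeta|$ is the norm of the fixed covector $\alpha|_\mff$ with respect to $g_t|_\mff$. Hence
\begin{equation}\label{eq:xi}
(|\xi|^2)'=-2L(\alpha^\sharp,\alpha^\sharp)+2L(\zeta,\zeta)=2L(\xi,\xi)-4L(\alpha^\sharp,\xi)\ge2L(\xi,\xi).
\end{equation}

Let $L_\perp$ be the restriction of the form $L$ to the $g_t$-orthogonal complement of $\mff$, and put $m=d-q$. Then $\tr L_\perp$ is the logarithmic derivative of the volume element of $\mfm/\mff$. By Proposition \ref{prop:growth}, both $\int_1^T\tr L_\perp\,dt$ and $\log v(T)$ equal $m\log T+o(\log T)$. With \eqref{eq:energy} we obtain
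\[
\int_1^Tt\,\big|L_\perp-t^{-1}\id\big|^2dt\le\log v(T)-2\int_1^T\tr L_\perp\,dt+m\log T+C=o(\log T).
\]
By the Cauchy--Schwarz inequality, $\int_1^T|L_\perp-t^{-1}\id|\,dt=o(\log T)$. Integrating \eqref{eq:xi} now gives $|\xi|\ge t^{1-o(1)}$. This contradicts $|\xi|\le|\alpha|\lesssim t^\eps$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a complete, non-flat, Ricci-flat manifold on which a connected Lie group acts isometrically with an orbit of codimension one. Then the universal cover of $M$ is a Riemannian product $\RR^k\times M'$, where $M'$ is irreducible and the identity component $G'$ of its isometry group acts with cohomogeneity one. Moreover:
\begin{enumerate}
\item[(a)] The Lie algebra of $G'$ is compact and not abelian.
\item[(b)] If the holonomy group of $M'$ is not $\SO(\dim M')$, then $G'$ is compact. This is the case, in particular, if $M$ is K\"ahler or carries a parallel $\G_2$- or $\Spin(7)$-structure.
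\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduction}, and since $M'$ is not homogeneous, $(M',G')$ is an irreducible pair. Part (a) follows from Propositions \ref{prop:levi} and \ref{prop:a}. Part (b) is Proposition \ref{prop:compact}. In the cases listed, $M'$ is K\"ahler or has a parallel spinor, so its holonomy is special.
\end{proof}

\begin{cor}\label{cor:flow}
Let $M$ be a complete manifold of dimension $n=6$, $7$ or $8$ with a parallel $\SU(3)$-, $\G_2$- or $\Spin(7)$-structure, respectively, and with irreducible restricted holonomy. Suppose that a connected Lie group $G$ of dimension $n-1$ acts properly, isometrically and with cohomogeneity one. Then $n=7$ and $\mfg\cong\su(2)\oplus\su(2)$, or $n=8$ and $\mfg\cong\su(2)\oplus\su(2)\oplus\RR$. In particular, no left-invariant hypo flow extends to a complete metric with holonomy $\SU(3)$.
\end{cor}

\begin{proof}
Passing to the universal cover, we may assume that $(M,G)$ is an irreducible pair. Then $G$ is compact by Proposition \ref{prop:compact}, and $H$ is finite. The singular orbit $G/G_o$ is a deformation retract of $M$, hence simply connected. So $G_o$ is connected and $\pi_1(G_o)\to\pi_1(G)$ is onto. As $G_o$ covers the sphere $G_o/H$, its fundamental group has rank at most one. Thus the centre of $\mfg$ has dimension at most one. The only compact Lie algebras of dimension $5$, $6$ or $7$ with this property are the two listed.
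\end{proof}

\begin{rem}
Completeness cannot be dropped from Theorems \ref{thm:flat} and \ref{thm:main}, as the examples in \cite{Freibert} and \cite[Section 6]{BCFG} show. For holonomy $\SO(\dim M')$, Theorem \ref{thm:main} (a) says that $G'$ is the product of a compact group and a vector group. We do not know whether the vector group can be non-trivial in that case. Special holonomy entered only through the claim in the proof of Proposition \ref{prop:compact}.
\end{rem}

\end{document}
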